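\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\st}{\stackrel{(st)}{\longrightarrow}}
\newcommand{\tO}{\widetilde O}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short martingale proof of the limit theorems for\\ common price and volatility jumps under noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bibinger and Winkelmann test for simultaneous jumps of price and volatility in noisy high-frequency data. Their test rests on a stable central limit theorem for a spectral spot volatility estimator. We give a short proof of this theorem and of the $\chi^2$ limit of the test. It covers the adaptive, truncated estimator, jumps of infinite variation, and serially dependent, heteroscedastic, endogenous noise. Several side conditions turn out to be unnecessary. The printed statements need two corrections, to the normalization and to the noise assumption, and we prove the corrected statements.

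\medskip\noindent
\emph{Keywords:} high-frequency data, microstructure noise, spectral estimation, stable convergence, volatility jumps
\end{abstract}

\section{Introduction}

Intra-day log-prices are commonly modeled as an It\^o semimartingale recorded with microstructure noise. Large price jumps can then be seen in the returns, whereas a jump of the volatility has to be inferred from local estimates. Whether the two kinds of jumps arrive together matters for pricing and for risk management. For data without noise, \citet{JT} test this by comparing spot volatility estimates on both sides of each large price jump. \citet{BW}, henceforth BW, carry the test over to noisy data. Their main results are a stable central limit theorem for a spectral spot volatility estimator and the resulting $\chi^2$ limit of the test statistic.

Spectral estimation goes back to \citet{R} and \citet{BHMR}. Stable limit theorems were obtained by \citet{AB}, jumps were treated by \citet{BW15}, and spot estimation for continuous prices by \citet{BHMR2}. For two-scales and pre-averaging spot estimators see \citet{ZB} and \citet{FW}. The theorem of BW is applied to the discontinuous leverage effect by \citet{BNW}. We know of no proof other than the original one. That proof expands the fourth moments of price and noise term by term, bounds covariances between bins, distinguishes three cases for the truncation and enlarges the filtration. It also imports estimates from \citet{AB} and \citet{BW15}.

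This article gives a proof which needs only localization, standard martingale inequalities and the martingale central limit theorem. It has three ingredients.
\begin{enumerate}
\item After the observations in a bin are grouped into blocks, each spectral statistic is close to the end point of a single martingale, which contains the Brownian part, the small jumps and the noise. One identity gives all covariances of the squared statistics. The bins yield martingale differences, so there are no covariances between bins to estimate.
\item Jumps are split at the square root of the bin width, rather than at the truncation level. The effect of truncation is then controlled by one pathwise inequality.
\item The compensation formula transfers the limit theorem from fixed times to the left of jump times, in the original filtration.
\end{enumerate}
Blocking is the classical device of \citet{B}, used for noisy prices by \citet{JLMPV}. Splitting jumps by a dominating function is standard, see \citet{JP}. Summation by parts and the Riemann sum for the variance come from the spectral literature above. That endogeneity cancels was found by BW; here it follows from the product rule. The estimators, the test and the plan of locating the jumps first are those of BW and \citet{JT}.

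Read literally, the theorems of BW are not correct, for two reasons. The stated variance requires a larger spectral cut-off than is allowed there, and a relation between two tuning constants. We give the correct limit for every cut-off they allow, and the stated limit under the required choice. Further, their noise assumption constrains only covariances, which does not determine the limit. We use a conditional, quantitative version of it. Remarks \ref{rem:noise} and \ref{rem:norm} explain both points.

Section \ref{sec:2} recalls the model and the statistics. Section \ref{sec:3} contains the assumptions and results, and Section \ref{sec:4} concludes. The proofs are in Section \ref{sec:5}.

\section{Model, testing problem and estimators}\label{sec:2}

Price and noise live on a space $(\Omega,\F,(\F_t),\P)$ satisfying the usual conditions. It carries an $(\F_t)$-Brownian motion $W$ and an $(\F_t)$-Poisson random measure $\mu$ with compensator $\nu(ds,dx)=ds\,\lambda(dx)$. The log-price is
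\[
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int\delta\1_{\{|\delta|\le1\}}\,d(\mu-\nu)+\int_0^t\!\!\int\delta\1_{\{|\delta|>1\}}\,d\mu ,
\]
with $\delta=\delta(s,x)$ predictable. We observe $Y_i=X_{i/n}+\epsilon_i$, $0\le i\le n$, where $\epsilon_i=\epsilon_i^n$ is $\F_{i/n}$-measurable. We write $\Delta_iY=Y_i-Y_{i-1}$, and similarly for other processes.

\subsection{The testing problem}

For $a\ge0$ let $S_1<\dots<S_{N_1}$ be the times in $[0,1]$ at which $|\Delta X|>a$. The null hypothesis is the event
\[
\mathbb H(a)=\{\sigma^2_{S_p}=\sigma^2_{S_p-}\text{ for all }p\le N_1\},
\]
and the alternative is its complement. Estimates of the two sides are compared through
\[
g(x,y)=2\sqrt{(x+y)/2}-\sqrt x-\sqrt y .
\]

\subsection{Spectral estimators and test statistics}

Divide $[0,1]$ into bins of width $h_n$, each with $N=nh_n$ returns. Like BW, we ignore rounding. Put $\psi_j(x)=\sqrt2\sin(j\pi x)$ and $q_j=2\sqrt n\sin(j\pi/(2N))$. The spectral statistics of bin $k$ are
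\[
S_{jk}=h_n^{-1/2}\sum_{i=1}^{N-1}\psi_j(i/N)\,\Delta_{kN+i}Y .
\]
In the notation of BW, $q_j^2=\|\Phi_{jk}\|_n^{-2}/n$.

The long-run noise variance is estimated on consecutive sets $\mathcal I$ of $M$ returns. With $\alpha$ and $Q$ from the assumptions below, $M=N$ if $\alpha\le1/2$ and $M\asymp n^{2\alpha/(2\alpha+1)}$ otherwise. Let
\[
Z_\pm^{(u)}=\frac1{2M}\sum_{i\in\mathcal I}(\Delta_iY)^2+\frac1M\sum_{l=1}^u\ \sum_{i:\ i,\,i\pm u\in\mathcal I}\Delta_iY\,\Delta_{i\pm l}Y,
\qquad
\hat\eta_k=\sum_{u=0}^Q\big((u+1)Z_+^{(u)}+uZ_-^{(u)}\big),
\]
where $\mathcal I$ is the set in which bin $k$ begins. For a probability vector $\mathsf w$ and a threshold $u_n$, define
\[
\zeta_k(\mathsf w)=\sum_j\mathsf w_j\,(S_{jk}^2-q_j^2\hat\eta_k),\qquad
\zeta_k^{tr}(\mathsf w)=\zeta_k(\mathsf w)\1_{\{h_n|\zeta_k(\mathsf w)|\le u_n\}} .
\]
The \emph{right window} at time $s$ consists of the $r_n^{-1}$ bins following bin $\lfloor s/h_n\rfloor$, and the \emph{left window} of the $r_n^{-1}$ bins preceding it. The right or left \emph{pilot} at $s$ is the average of $\zeta_k^{tr}(\mathsf w)$ over that window, with $\mathsf w$ uniform on $\{1,\dots,J_n^{pi}\}$. The optimal weights for a cut-off $J_n$ are
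\[
w_j(c,\eta)=\frac{(c+q_j^2\eta)^{-2}}{2I(c,\eta)},\quad j\le J_n,\qquad
I(c,\eta)=\frac12\sum_{j=1}^{J_n}(c+q_j^2\eta)^{-2}.
\]
The spot estimator is
\[
\hat\sigma_s^2=r_n\sum_{k\in\text{right window}}\zeta_k^{tr}(\hat w_k),\qquad \hat w_{jk}=w_j(\hat c_k,\hat\eta_k),
\]
where $\hat c_k$ is the right pilot at $s$ or the right pilot at $kh_n$. We cover both versions. The estimator $\hat\sigma^2_{s-}$ is defined in the same way from the left window and left pilots.

Bin $k$ is \emph{flagged} if $h_n|\zeta_k(\hat w_k)|>u_n\vee a^2$, where either pilot at $kh_n$ is used and $r_n^{-1}\le k<h_n^{-1}-r_n^{-1}$. Let $\hat N_1$ be the number of flagged bins. The statistic of BW and a self-normalized variant are
\[
T_0=\sum_{k\text{ flagged}}\hat\eta_k^{-1/2}\,g(\hat\sigma^2_{kh_n},\hat\sigma^2_{kh_n-}),\qquad
T_*=\sum_{k\text{ flagged}}\frac{8\hat\sigma_{kh_n}^3I(\hat\sigma^2_{kh_n},\hat\eta_k)}{r_n}\,g(\hat\sigma^2_{kh_n},\hat\sigma^2_{kh_n-}).
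\]
Undefined weights are taken to be uniform, and undefined summands to be zero.

\section{Asymptotic theory}\label{sec:3}

\subsection{Assumptions and discussion}

Fix $r\in[0,2)$, $\alpha\in(0,1]$, $\tau\in(0,1)$ and $\beta$ with
\begin{equation}\label{beta}
0<\beta<\frac{\alpha}{2\alpha+1}\wedge\tau\Big(1-\frac r2\Big).
\end{equation}
Throughout, with positive constants $\kappa_i$,
\[
h_n\sim\kappa_1n^{-1/2}\log n,\qquad r_n\sim\kappa_2n^{-\beta}\log n,\qquad u_n=\kappa_3h_n^\tau,\qquad 1\le J_n,J_n^{pi}\le n^{o(1)} .
\]

\begin{assump}\label{A1}
The drift $b$ is locally bounded, and $\sigma$ is c\`adl\`ag with $\sigma_t,\sigma_{t-}>0$. There is a deterministic $\gamma\ge0$ with $\int(\gamma^r\wedge1)\,d\lambda<\infty$ such that $\sup_x|\delta(t,x)|/\gamma(x)$ is locally bounded.
\end{assump}

\begin{assump}\label{A2}
$\sigma=f(\sigma^{(A)},\sigma^{(B)})$ with $f\in C^1$. The adapted process $\sigma^{(B)}$ has $\alpha$-H\"older paths. The It\^o semimartingale $\sigma^{(A)}$ has locally bounded characteristics, and its jumps satisfy the condition of Assumption \ref{A1} with index $2\wedge\alpha^{-1}$. If $\alpha>1/2$, it has no continuous martingale part.
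\end{assump}

Call an adapted c\`adl\`ag process $\theta$ \emph{$\alpha$-regular} if $\E\sup_{T\le t\le(T+\Delta)\wedge1}|\theta_t-\theta_T|\le K\Delta^\alpha$ for all stopping times $T\le1$ and all $\Delta>0$. Put $\bar\alpha=\alpha\vee\frac12$, and let $\F_t$ be trivial for $t<0$.

\begin{assump}\label{A3}
There are constants $Q$ and $K$, an adapted process $0<\eta\le K$ with $|\eta_t-\eta_s|\le K|t-s|^{\bar\alpha}$, and a bounded $\alpha$-regular process $\rho$, such that:
\begin{enumerate}
\item[(a)] $\E[\epsilon_i\,|\,\F_{(i-Q-1)/n}]=0$ and $\E[\epsilon_i^8\,|\,\F_{(i-Q-1)/n}]\le K$ for all $i$;
\item[(b)] for $2Q<i\le n-Q$ and $t=(i-2Q-1)/n$,
\[
\Big|\E\Big[\epsilon_i\sum_{|l|\le Q}\epsilon_{i+l}\,\Big|\,\F_t\Big]-\eta_t\Big|
+\Big|\sqrt n\,\E\big[\epsilon_i(W_{i/n}-W_{(i-Q-1)/n})\,\big|\,\F_t\big]-\rho_t\Big|\le Kn^{-\beta}.
\]
\end{enumerate}
\end{assump}

The results extend at once to noise that coincides with such noise on events of probability arbitrarily close to one. Assumption \ref{A3} allows heteroscedastic $Q$-dependent noise, a random noise level, and endogenous noise such as $\sum_{l=0}^Qc_l\sqrt n\,\Delta_{i-l}W$ plus exogenous errors. It puts no condition on the correlation between $\epsilon_i$ and the jumps in the last $Q+1$ returns.

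\begin{remark}\label{rem:noise}
Assumptions \ref{A1} and \ref{A2} are those of BW, less two conditions listed below. Assumption \ref{A3} is stronger than their printed noise assumption, which asks for finite moments, finite-range covariances, convergence without a rate, and a continuous $\rho$. That is not sufficient. Let $\epsilon_i=\vartheta\epsilon_i'$, with $\epsilon_i'$ i.i.d.\ standard normal and $\vartheta$ uniform on $\{1,2\}$, all independent of each other and of $X$. The printed assumption holds with $\eta=5/2$. But Theorem \ref{T1} applies with $\eta=\vartheta^2$ and gives a different limit. Moments must therefore be controlled conditionally on the past, which is also how the proof in BW uses them.

Some rate is needed too, and their bound $\hat\eta-\eta=o_\P(n^{-\beta})$ presupposes one. Adding $\cos(2\pi(i+\frac12)/N)/\log n$ to the variance of independent noise raises $\E S_{1k}^2$ by $q_1^2/(2\log n)$ and averages out in $\hat\eta_k$. This is a bias of logarithmic order. An oscillating correlation with $W$ acts in the same way. Finally, BW mention the linear example above with $X$ in place of $W$. If $X$ jumps, that noise violates (a), and $\hat\eta_k$ can diverge on the bin of the jump.
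\end{remark}

\subsection{Main results}

We write $\st$ for $\F$-stable convergence in law and $MN$ for a mixed normal law. If $J_n/(\kappa_1\log n)\to x_*\in(0,\infty]$, put
\begin{equation}\label{V}
V(c,\eta)=\frac{\kappa_2}{\kappa_1}\Big(\frac12\int_0^{x_*}\frac{dx}{(c+\pi^2\eta x^2)^2}\Big)^{-1}.
\end{equation}
In the \emph{efficient case}, $x_*=\infty$ and $\kappa_1=\kappa_2$, we have $V(\sigma^2,\eta)=8\sigma^3\eta^{1/2}$.

\begin{theo}\label{T1}
Under Assumptions \ref{A1}--\ref{A3}, for each $s\in(0,1)$,
\begin{equation}\label{clt}
r_n^{-1/2}\begin{pmatrix}I(\sigma_s^2,\eta_s)^{1/2}(\hat\sigma_s^2-\sigma_s^2)\\[2pt] I(\sigma_{s-}^2,\eta_s)^{1/2}(\hat\sigma_{s-}^2-\sigma_{s-}^2)\end{pmatrix}\st N(0,\mathrm{Id}_2).
\end{equation}
The arguments of $I$ may be replaced by consistent estimates. If $x_*$ exists, then
\[
n^{\beta/2}\begin{pmatrix}\hat\sigma_s^2-\sigma_s^2\\ \hat\sigma_{s-}^2-\sigma_{s-}^2\end{pmatrix}\st MN\left(0,\begin{pmatrix}V(\sigma_s^2,\eta_s)&0\\0&V(\sigma_{s-}^2,\eta_s)\end{pmatrix}\right).
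\]
In the efficient case the variances are $8\sigma_s^3\eta_s^{1/2}$ and $8\sigma_{s-}^3\eta_s^{1/2}$.
\end{theo}

\begin{theo}\label{T2}
Let Assumptions \ref{A1}--\ref{A3} hold and $J_n\to\infty$. Suppose that $a=r=0$, or that $a>0$ and almost surely no jump of $X$ has absolute size $a$. Then $\P(\hat N_1=N_1)\to1$. On $\mathbb H(a)$ we have $T_*\st\chi^2_{N_1}$ and, if $x_*$ exists,
\[
n^\beta T_0\st\sum_{p=1}^{N_1}\frac{V(\sigma^2_{S_p},\eta_{S_p})}{8\sigma_{S_p}^3\eta_{S_p}^{1/2}}\,\mathcal N_p^2 ,
\]
with independent standard normal $\mathcal N_p$, independent of $\F$. In the efficient case this limit is $\chi^2_{N_1}$. On the alternative, $n^\beta T_0$ and $T_*$ tend to infinity in probability.

Hence the test that compares $T_*$, or $n^\beta T_0$ in the efficient case, with the $(1-\alpha_0)$-quantile of $\chi^2_{\hat N_1}$ has asymptotic level $\alpha_0$ on $\mathbb H(a)\cap\{N_1\ge1\}$ and asymptotic power one.
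\end{theo}

\begin{remark}\label{rem:norm}
BW state the variance $8\sigma^3\eta^{1/2}$ and the $\chi^2$ limit of $n^\beta T_0$ for arbitrary $\kappa_1,\kappa_2$ and $J_n=O(\log n)$. By \eqref{V}, this omits the factor $\kappa_2/\kappa_1$ and the truncation of the integral at $x_*$. Their feasible limit theorem is \eqref{clt} with estimated $I$, and it needs no correction of this kind. The statistic $T_*$ has the $\chi^2$ limit for their whole range of tuning parameters.

We do not need their smoothness condition on the drift, the moments of the H\"older constant of $\sigma^{(B)}$, or the restrictions $\tau<1-\beta/(p-2)$ (for $p$ noise moments) and $\tau<3/4$ (for $a=0$). We do not treat their side remarks on irregular sampling and on oracle estimators under noise of unbounded range.
\end{remark}

\section{Conclusion}\label{sec:4}

The limit theory of the spectral co-jump test reduces to the mean and covariances of squared martingales on a single bin. Serial dependence, endogeneity and small jumps enter only through a $2\times2$ covariance matrix. For applications, the critical values of BW require $\kappa_1=\kappa_2$ and a cut-off that is large compared with $\log n$. Self-normalization removes both requirements.

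\section{Proofs}\label{sec:5}

\subsection{Preliminaries}

We write $h=h_n$, and $K$ for a generic constant. The relation $x\lesssim y$ means $x\le n^{o(1)}y$, with a deterministic factor that is uniform in all indices. A variable is $\tO_p(y)$ if its $L^p$-norm is $\lesssim y$. Frequencies satisfy $j\le J_n\vee J_n^{pi}$, so $q_j\lesssim1$, and sums over $j$ do not affect such bounds.

Choose $\beta'\in(\beta,2\beta)$ that still satisfies \eqref{beta}, and put $e_n=n^{-\beta'/2}$. Then $\beta'<1/3$ and
\begin{equation}\label{rates}
n^{-\beta},\ \ r_n,\ \ n^{-1/6},\ \ n^{-\alpha/2},\ \ (h/r_n)^\alpha,\ \ h^{1-r/2},\ \ u_n^{1-r/2}\ \lesssim\ e_n .
\end{equation}
Errors of order $n^{o(1)}e_n$ are negligible, because $(I/r_n)^{1/2}\lesssim n^{\beta/2}$.

By localization \citep[Section 4.4.1]{JP}, which leaves the noise unchanged, we may assume
\[
|b|\le K,\qquad 1/K\le\sigma\le K,\qquad|\delta|\le\gamma\le K,\qquad\int\gamma^r\,d\lambda<\infty,
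\]
and that the corresponding bounds for $\sigma^{(A)}$ and the H\"older constant of $\sigma^{(B)}$ are uniform. Then $\sigma$ is $\alpha$-regular. Indeed, for $p=2\wedge\alpha^{-1}$ the oscillation of $\sigma^{(A)}$ on $[T,T+\Delta]$ has $L^p$-norm at most $K\Delta^{1/p}$, by the Burkholder--Davis--Gundy inequality and Lemma 2.1.5 of \citet{JP}.

Call an atom $(t,x)$ of $\mu$ \emph{large} if $\gamma(x)>\sqrt h$. Removing the jumps at large atoms from $X$ leaves
\[
\bar X=X_0+\int\bar b\,dt+\bar M,\qquad \bar M=\int\sigma\,dW+\bar M^d,\qquad \bar M^d=\iint_{\gamma\le\sqrt h}\delta\,d(\mu-\nu),
\]
where $\sqrt h\,|\bar b|\le K\sqrt h\,(1+\int_{\gamma>\sqrt h}\gamma\,d\lambda)\le K(h^{1/2}+h^{1-r/2})\lesssim e_n$. The two inequalities just cited give, for stopping times $T$ and predictable $|\phi|\le1$,
\begin{align}
\E\Big|\int_T^{T+\Delta}\phi\,d\bar M\Big|^p&\le K_p\big(\Delta^{p/2}+\Delta h^{(p-r)/2}\big),&&p\ge2,\label{J1}\\
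\E\big|\bar M^d_{T+\Delta}-\bar M^d_T\big|^p&\le K_p\Delta,&&r\vee1\le p\le2.\label{J2}
\end{align}
For martingale differences $x_i$ and $p\ge2$, Burkholder's inequality gives
\begin{equation}\label{Bu}
\Big\|\sum_ix_i\Big\|_p^2\le K_p\sum_i\|x_i\|_p^2 .
\end{equation}
It also applies to sequences that split into a bounded number of martingale difference sequences. By Assumption \ref{A3}(a), the noise splits in this way along residue classes modulo $Q+1$.

Let $\bar S_{jk}$ be the spectral statistic with $\bar X$ in place of $X$. Summation by parts gives
\begin{equation}\label{sbp}
\bar S_{jk}=\frac1{\sqrt h}\sum_{i=1}^{N-1}\psi_j\Big(\frac iN\Big)\Delta_{kN+i}\bar X-\frac{q_j}{\sqrt N}\sum_{i=0}^{N-1}\sqrt2\cos\Big(j\pi\frac{i+1/2}N\Big)\epsilon_{kN+i}.
\end{equation}

\subsection{The noise level and other uniform bounds}

\begin{lem}\label{L1}
There are a sequence $\ell_n=n^{o(1)}$, a constant $m_0$ and events $\Omega_n$ with $\P(\Omega_n)\to1$ on which, for all $j$ and $k$:
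(i) $|\hat\eta_k-\eta_{kh}|\le e_n$; (ii) $|\bar S_{jk}|\le\ell_n$; (iii) bin $k$ contains at most $m_0$ large atoms.
\end{lem}

\begin{proof}
Suppose that $y_i$ has bounded fourth moments and is $\F_{(i+Q+1)/n}$-measurable. By \eqref{Bu}, the average of $y_i-\E[y_i|\F_{(i-2Q-1)/n}]$ over $M$ consecutive indices has $L^4$-norm at most $KM^{-1/2}$. The maximum of $n/M$ such averages is thus $O_\P(n^{1/4}M^{-3/4})$. Since $M=n^{2\bar\alpha/(2\bar\alpha+1)+o(1)}$ and $\bar\alpha\ge1/2$,
\begin{equation}\label{max}
n^{1/4}M^{-3/4}\lesssim n^{-\bar\alpha/(4\bar\alpha+2)}=o(e_n).
\end{equation}
Take $y_i=\epsilon_i^2$. With probability tending to one, all its averages over the sets $\mathcal I$ are at most $K$. The same argument with $M=N$ gives this for the bins.

(i) As $\sum_{i\le n}(\Delta_iX)^2=O_\P(1)$, Cauchy--Schwarz shows that replacing $Y$ by $\epsilon$ in $\hat\eta_k$ costs $O_\P(M^{-1/2})$. Changing a range of summation by a bounded number of indices costs $KM^{-1}\max_i\epsilon_i^2=O_\P(n^{1/4}/M)$. Both errors are uniform in $k$ and $o_\P(e_n)$. Up to them, $Z_\pm^{(u)}$ telescopes to the average of $\epsilon_i(\epsilon_{i+u}-\epsilon_{i+u+1})$ over $\mathcal I$, and $\hat\eta_k$ is the average of
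\[
y_i=\epsilon_i\sum_{|l|\le Q}\epsilon_{i+l}-(2Q+1)\epsilon_i\epsilon_{i+Q+1}.
\]
By Assumption \ref{A3}, $\E[y_i|\F_{(i-2Q-1)/n}]=\eta_{kh}+O(n^{-\beta}+(M/n)^{\bar\alpha})=\eta_{kh}+o(e_n)$. Now use \eqref{max}.

(ii) By \eqref{J1}, all moments of the first term in \eqref{sbp} are bounded. Its maximum over $j,k$ is therefore $o_\P(n^\kappa)$ for every $\kappa>0$. For the second term we use Theorem 2.1 of \citet{BT}: a square integrable discrete-time martingale $\mathcal M$ starting at zero satisfies
\[
\P\big(|\mathcal M|\ge x,\ [\mathcal M]+\langle\mathcal M\rangle\le y\big)\le2e^{-x^2/(2y)},\qquad x,y>0 .
\]
Apart from the factor $q_j$, that term is a sum of $Q+1$ martingales. Their brackets are bounded by $K$ once the bin averages of $\epsilon_i^2$ are. Take $x=\log n$ and a union bound. A diagonal argument in $\kappa$ gives $\ell_n$.

(iii) The number of large atoms in a bin is Poisson with mean at most $Kh^{1-r/2}$. It exceeds $m_0$ with probability $o(h)$ if $m_0(1-r/2)>1$.
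\end{proof}

\subsection{Stable convergence of the spot estimators}

The first lemma disposes of the truncation. Let $G_k=h^{-1}\sum(\gamma^2\wedge u_n)$, summed over the large atoms in $(kh,(k+1)h-1/n]$. Then
\[
\E[G_k|\F_{kh}]\le\int(\gamma^2\wedge u_n)\,d\lambda\le Ku_n^{1-r/2}\lesssim e_n .
\]

\begin{lem}\label{L2}
For large $n$, on $\Omega_n$, for all $k$ and all probability vectors $\mathsf w$,
\[
\Big|\zeta_k^{tr}(\mathsf w)-\sum_j\mathsf w_j(\bar S_{jk}^2-q_j^2\hat\eta_k)\Big|\lesssim G_k .
\]
\end{lem}

\begin{proof}
The sum over $j$ is $\lesssim1$ in absolute value, hence below $u_n/h$. If there is no large atom, the left side therefore vanishes. Otherwise $G_k\ge1$. There are at most $m_0$ large atoms, so $S_{jk}^2\lesssim1+h^{-1}\sum\gamma^2$. Hence $|\zeta_k^{tr}(\mathsf w)|\le|\zeta_k(\mathsf w)|\wedge(u_n/h)\lesssim1+G_k$.
\end{proof}

A \emph{stretch} consists of $2r_n^{-1}$ consecutive bins in $[0,1]$, starting at a stopping time $T=T_n$ with values in $h\mathbb N_0$. We number its bins $k=0,1,\dots$ and put $T'=T+2h/r_n-1/n$. The estimator $\hat\sigma_s^2$ and its pilots use the stretch just after the bin of $s$. The estimator $\hat\sigma^2_{s-}$ and its pilots use the stretch just before it. A right stretch that does not fit into $[0,1]$ is shifted until it does; this matters only with vanishing probability. By \eqref{rates}, the oscillations of $\sigma,\eta,\rho$ on a stretch are $\tO_1(e_n)$.

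The next lemma is the core of the proof.

\begin{lem}\label{L3}
Fix a stretch and let $v_j=\sigma_T^2+q_j^2\eta_T$. There are $\F_{T+(k+1)h-1/n}$-measurable variables $U_{jk}=\tO_4(1)$ with $\E[U_{jk}|\F_{T+kh}]=0$ and
\[
\bar S_{jk}^2=v_j+U_{jk}+\tO_1(e_n),\qquad
\E[U_{jk}U_{lk}|\F_{T+kh}]=2v_j^2\1_{\{j=l\}}+\tO_1(e_n^{1/2}).
\]
\end{lem}

\begin{proof}
Fix $k$ and count observations from the left end of the bin, so that index $i$ refers to time $T+kh+i/n$. Let $L=\lfloor N^{1/3}\rfloor$ and $i_m=\lfloor m(N-1)/L\rfloor$, and let $\G_m$ be the $\sigma$-field at index $i_m$. Define
\[
\xi_m=\Big(h^{-1/2}\sum_{i=i_{m-1}+1}^{i_m}\Delta_i\bar M,\ \ N^{-1/2}\sum_{i=i_{m-1}+2Q+1}^{i_m}\epsilon_i\Big)^{\!\top},\qquad 1\le m\le L .
\]
The first $2Q$ errors of each block are left out, so the $\xi_m$ are $(\G_m)$-martingale differences. Note that $1/L$ and $(L/N)^{1/2}$ are $\lesssim n^{-1/6}\lesssim e_n$. By \eqref{J1} and \eqref{Bu},
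\begin{equation}\label{four}
\sum_m\E|\xi_m|^4\le K(L^{-1}+h^{1-r/2})\lesssim e_n .
\end{equation}

\emph{Covariance of a block.} We claim that
\begin{equation}\label{cov}
\E[\xi_m\xi_m^\top|\G_{m-1}]=\frac{\Sigma+E_m}L,\qquad
\Sigma=\begin{pmatrix}\sigma_T^2&\sigma_T\rho_T\\ \sigma_T\rho_T&\eta_T\end{pmatrix},\qquad |E_m|\le K,\quad E_m=\tO_1(e_n).
\end{equation}
Each entry is $N^{-1}$ times a sum of $N/L+O(1)$ bounded terms, one for each index $i$. The indices near the ends of the block contribute $O(L/N)$ to $E_m$, so consider any other $i$.

For the upper left entry, the term is the conditional mean of an average of $\sigma^2+\int_{\gamma\le\sqrt h}\delta^2d\lambda$, and this integral is $O(h^{1-r/2})$. For the lower right entry, products $\epsilon_i\epsilon_{i'}$ with $|i-i'|>Q$ have conditional mean zero by Assumption \ref{A3}(a), and the remaining ones give $\eta_T+\tO_1(e_n)$ by (b).

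For the off-diagonal entry, only $\Delta_{i-Q}\bar M,\dots,\Delta_i\bar M$ are correlated with $\epsilon_i$. Let $t$ be the time of index $i-2Q-1$, and replace $d\bar M$ by $\sigma_t\,dW$ in these increments. Then (b) gives $\sigma_T\rho_T+\tO_1(e_n)$. Freezing $\sigma$ costs $Kn^{-\alpha/2}$ in $L^1$, by Cauchy--Schwarz and because $\sigma$ is bounded and $\alpha$-regular. Dropping $\bar M^d$ costs $Kn^{1/2-1/p}$, by H\"older's inequality and \eqref{J2} with $p=r\vee\frac43$. This is $O(e_n)$, since $\frac1p-\frac12\ge\frac12(1-\frac p2)>\frac{\beta'}2$. The claim follows.

\emph{Martingale approximation.} Put
\[
f_j=\big(\psi_j,\,-\psi_j'/(\sqrt n\,h)\big)^\top,\qquad D_m^j=f_j(m/L)^\top\xi_m,\qquad A_m^j=\sum_{m'\le m}D_{m'}^j .
\]
Then $A_m^j=\tO_8(1)$ by \eqref{J1} and \eqref{Bu}, and
\begin{equation}\label{app}
\bar S_{jk}=A_L^j+\tO_2(e_n).
\end{equation}
To see this, compare with \eqref{sbp}. The drift contributes $\lesssim e_n$. Since $q_j=j\pi/(\sqrt nh)+O(\sqrt n\,j^3/N^3)$, freezing the coefficients on blocks costs $\tO_2(1/L)$. The omitted errors with $i>Q$ contribute $\tO_2((L/N)^{1/2})$. Each error with $i\le Q$ is at most the maximum of these errors over all $h^{-1}$ bins, which is $\tO_8(h^{-1/8})$. Their contribution is thus $\tO_2(N^{-1/2}h^{-1/8})=\tO_2(n^{-3/16})$.

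Let $c_m=L^{-1}f_j(m/L)^\top\Sigma f_l(m/L)$, which is $\G_0$-measurable. Up to an error $\lesssim1/L$,
\begin{equation}\label{orth}
\sum_mc_m\approx\int_0^1f_j^\top\Sigma f_l
=\Big(\sigma_T^2+\frac{\pi^2j^2\eta_T}{nh^2}\Big)\1_{\{j=l\}}-\frac{\sigma_T\rho_T}{\sqrt n\,h}\int_0^1(\psi_j\psi_l)'
\approx v_j\1_{\{j=l\}} .
\end{equation}
The endogenous term vanishes because $\psi_j(0)=\psi_j(1)=0$.

\emph{The square.} Define
\[
U_{jk}=(A_L^j)^2-\sum_m\E[(D_m^j)^2|\G_{m-1}]
=2\sum_mA_{m-1}^jD_m^j+\sum_m\big((D_m^j)^2-\E[(D_m^j)^2|\G_{m-1}]\big).
\]
It is conditionally centered and $\tO_4(1)$. The expansion of $\bar S_{jk}^2$ follows from \eqref{cov}--\eqref{orth}. The last sum is $\tO_2(e_n^{1/2})$ by \eqref{four}, and $E_m=\tO_2(e_n^{1/2})$ by \eqref{cov}. Using the orthogonality of martingale differences twice, we obtain, up to $\tO_1(e_n^{1/2})$,
\[
\E[U_{jk}U_{lk}|\G_0]\approx4\sum_mc_m\,\E[A_{m-1}^jA_{m-1}^l|\G_0]\approx4\sum_{m'<m}c_{m'}c_m\approx2\Big(\sum_mc_m\Big)^2 .
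\]
Now apply \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix a stretch. Let $\hat\sigma^2$ be the estimator on its first or second half $\mathcal W$. Evaluate $w_j$, $w_j'=\partial_cw_j$ and $I$ at $(\sigma_T^2,\eta_T)$, and set
\[
\Xi_n=(r_nI)^{1/2}\sum_{k\in\mathcal W}\sum_jw_jU_{jk}.
\]

\emph{Step 1: linearization.} Write $\tO_\P(y)$ for a term which, on $\Omega_n$, is bounded uniformly in its indices by an $\F_{T'}$-measurable variable of order $O_\P(n^{o(1)}y)$. On $\Omega_n$ we have $|\hat\eta_k-\eta_T|\lesssim e_n$. So Lemmas \ref{L2} and \ref{L3} give, for every probability vector $\mathsf w$, random or not,
\begin{equation}\label{lin}
\Big|\zeta_k^{tr}(\mathsf w)-\sigma_T^2-\sum_j\mathsf w_jU_{jk}\Big|\le R_k\quad\text{on }\Omega_n .
\end{equation}
Here $R_k=\tO_1(e_n)$ is $\F_{T'}$-measurable and does not depend on $\mathsf w$.

Let $\bar U_k$ be the average of $U_{jk}$ over $j\le J_n^{pi}$, and let $\mathcal W_k$ be the window of the pilot $\hat c_k$. By \eqref{lin} and Doob's inequality,
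\[
\hat c_k=\sigma_T^2+C_k+\tO_\P(e_n),\qquad C_k=r_n\sum_{k'\in\mathcal W_k}\bar U_{k'}=\tO_\P(r_n^{1/2}).
\]
The same holds for every pilot formed within the stretch. The first two derivatives of $w_j$ are $\lesssim1$ as long as all $c+q_l^2\eta$ stay bounded away from zero. As $r_n\lesssim e_n$, Taylor's formula gives $\hat w_{jk}=w_j+w_j'C_k+\tO_\P(e_n)$. Inserting this into \eqref{lin},
\[
\hat\sigma^2-\sigma_T^2=(r_n/I)^{1/2}\,\Xi_n+r_n^2\sum_jw_j'\sum_{k\in\mathcal W}\sum_{k'\in\mathcal W_k}U_{jk}\bar U_{k'}+\tO_\P(e_n).
\]
The double sum over $k,k'$ is $\tO_2(r_n^{-1})$. Indeed, its diagonal has at most $r_n^{-1}$ terms. The parts $k'<k$ and $k'>k$ are martingales in the larger index, with increments $\tO_2(r_n^{-1/2})$ by \eqref{Bu} and Cauchy--Schwarz. Therefore
\begin{equation}\label{exp}
\big|(I/r_n)^{1/2}(\hat\sigma^2-\sigma_T^2)-\Xi_n\big|\le B_n\quad\text{on }\Omega_n,
\end{equation}
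where $B_n$ is $\F_{T'}$-measurable and tends to zero in probability. We choose $B_n$ so that it also bounds the errors of all pilots in the stretch.

\emph{Step 2: normality.} By Lemma \ref{L3}, $\Xi_n$ is a sum of martingale differences. Their conditional variances add up to
\[
2I\sum_jw_j^2v_j^2+o_\P(1)=1+o_\P(1),
\]
and their fourth moments to $\lesssim r_n\to0$. These two conditions imply convergence to $N(0,1)$ \citep[Corollary 3.1]{HH}. They remain true under $\P(\,\cdot\,|\Gamma_n)$ for any $\Gamma_n\in\F_T$ with probabilities bounded away from zero. Let $\phi$ be bounded, continuous and centered under $N(0,1)$. Choosing $\Gamma_n$ according to the sign of $\E[\phi(\Xi_n)|\F_T]$, we get
\[
\E[\phi(\Xi_n)|\F_T]\to0\quad\text{in }L^1 .
\]

\emph{Step 3: stability.} Let $F$ be a bounded random variable, and let $F_t=\E[F|\F_t]$ be c\`adl\`ag. Suppose that the stretch lies to the right of a stopping time or to the left of a fixed time. Then $T$ and $T'$ approach that time from the same side, so $F_{T'}-F_T\to0$ in $L^1$. Since $\Xi_n$ is $\F_{T'}$-measurable, any uniformly bounded $\F_T$-measurable $H_n$ satisfies
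\begin{equation}\label{peel}
\E[FH_n\phi(\Xi_n)]=\E[F_TH_n\phi(\Xi_n)]+o(1)\to0 .
\end{equation}
Variables $\Xi_{n,1},\Xi_{n,2},\dots$ converge jointly and stably to independent standard normals if
\begin{equation}\label{ind}
\E[F\phi_1(\Xi_{n,1})\cdots\phi_m(\Xi_{n,m})]\to0
\end{equation}
for all $m$, all bounded $F$ and all bounded continuous $\phi_i$ with $\phi_m$ centered. This follows by induction on $m$. For the left and then the right stretch at $s$, \eqref{ind} is a case of \eqref{peel}.

By $\alpha$-regularity, $\sigma_T^2$ differs by $\tO_1(e_n)$ from $\sigma^2_{s-}$ or $\sigma_s^2$, respectively. Also, $\log I$ is Lipschitz on compact subsets of $(0,\infty)^2$, uniformly in $n$. So \eqref{exp} yields \eqref{clt}, with true or estimated arguments of $I$. Finally, $q_j\sim\pi j/(\sqrt nh)$ uniformly in $j$. Thus $I/(\sqrt nh)$ is a Riemann sum for the monotone integrand in \eqref{V}, and $n^\beta r_n/I\to V$.
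\end{proof}

\subsection{Convergence of the test}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{1. Spot estimates at jump times.} Let $\lambda(A)<\infty$, and let $\Theta_1<\Theta_2<\dots$ be the times of the atoms of $\mu$ with mark in $A$. We show that on $\{\Theta_P<1\}$ the limit \eqref{clt} holds jointly at $\Theta_1,\dots,\Theta_P$, with independent limits, and that the pilots there are consistent. Right stretches start at stopping times and are covered by the previous proof. Left stretches need one more argument.

For $\Theta=\Theta_p$ and bounded predictable $H$, the compensation formula gives
\begin{equation}\label{comp}
\E\big[|H_\Theta|\1_{\{\Theta<1\}}\big]\le\lambda(A)\int_0^1\E|H_s|\,ds .
\end{equation}
By the Radon--Nikodym theorem, for each bounded $F$ vanishing off $\{\Theta<1\}$ there is a bounded predictable $z$ with
\begin{equation}\label{dens}
\E[FH_\Theta]=\int_0^1\E[z_sH_s]\,ds\qquad\text{for all such }H .
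\end{equation}
The variables $\Xi_n$, $B_n$, $I$ and $\sigma_T$ of the left stretch at $s$ are step functions of $s$, set to zero if the stretch does not fit. Each value is known at time $T'$, before the step occurs. They are therefore predictable, as is $\sigma_{s-}$. The errors $B_n$ and $(I/r_n)^{1/2}|\sigma_T^2-\sigma_{s-}^2|$ tend to zero in probability for each fixed $s$. By \eqref{comp} and dominated convergence, they do so at $s=\Theta$.

It remains to check \eqref{ind} for the $2P$ stretches in their natural order, with $F$ vanishing off $\{\Theta_P<1\}$. The product of the first $m-1$ factors is known at a stopping time which, with probability tending to one, precedes the start of the $m$th stretch. We may insert the indicator of this event. If the $m$th stretch is a right one, \eqref{peel} applies. If it is the left stretch at $\Theta$, replace it by the left stretch at $s$, also in the indicator. The whole product becomes a bounded predictable process $H_s^n$. For each $s$ we have $\E[z_sH_s^n]\to0$ by \eqref{peel}. Hence $\E[FH_\Theta^n]\to0$ by \eqref{dens}.

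\smallskip
\emph{2. Detection of the jumps.} Fix $\varepsilon\in(0,1)$ and take $A=\{\gamma>\varepsilon\}$. With probability tending to one, the times $\Theta_p<1$ lie in distinct bins, away from the boundary. On $\Omega_n$, Lemma \ref{L1} gives for large $n$, uniformly in $j$ and $k$,
\[
\sqrt h\,S_{jk}=\begin{cases}\Delta X_\Theta\,\psi_j(x_n)+O(\varepsilon)&\text{if bin $k$ contains some }\Theta=\Theta_p,\\ O(\varepsilon)&\text{otherwise.}\end{cases}
\]
Here $x_n\in(0,1]$ is the relative position in the bin of the return containing $\Theta$, and the constants do not depend on $\varepsilon$. By \eqref{comp}, $1/\sin(\pi x_n)=O_\P(1)$.

On the bin of $\Theta$, the estimates $\hat c_k$ and $\hat\eta_k$ have positive limits by part 1 and Lemma \ref{L1}. So the weights $\hat w_{jk}$ decrease in $j$. Moreover $\hat w_{1k}\to0$, because $J_n\to\infty$ and $q_j\to0$ for each fixed $j$. Abel summation gives
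\[
\Big|\sum_j\hat w_{jk}\psi_j^2(x_n)-1\Big|=\Big|\sum_j\hat w_{jk}\cos(2\pi jx_n)\Big|\le\frac{\hat w_{1k}}{\sin(\pi x_n)}\to0
\]
in probability. Since $hq_j^2|\hat\eta_k|\lesssim h$ on $\Omega_n$ and $\varepsilon$ was arbitrary,
\[
\max_k\Big|h\,\zeta_k(\hat w_k)-\max_{t\in\text{bin }k}(\Delta X_t)^2\Big|\to0\quad\text{in probability}.
\]
If $a>0$, the absolute jump sizes almost surely have a positive distance from $a$. If $a=r=0$, there are finitely many jumps, and on $\Omega_n$ every bin without a jump has $h|\zeta_k(\hat w_k)|\lesssim h\ll u_n$. In both cases, with probability tending to one, the flagged bins are exactly those of $S_1,\dots,S_{N_1}$, and $\hat N_1=N_1$.

\smallskip
\emph{3. The statistics.} Take $A=\{\gamma>a\}$. The $S_p$ are an $\F$-measurable selection from the $\Theta_p$, so the joint stable convergence of part 1 holds at the $S_p$. For $x,y>0$,
\[
g(x,y)=\frac{(x-y)^2}{(\sqrt x+\sqrt y)^2\big(\sqrt{2(x+y)}+\sqrt x+\sqrt y\big)} .
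\]
On $\mathbb H(a)$ the denominator at $(\hat\sigma^2_{S_p},\hat\sigma^2_{S_p-})$ tends to $16\sigma_{S_p}^3$. The $p$th summand of $T_*$ is therefore
\[
\frac{I(\sigma^2_{S_p},\eta_{S_p})}{2r_n}\big(\hat\sigma^2_{S_p}-\hat\sigma^2_{S_p-}\big)^2\,(1+o_\P(1)),
\]
and these summands converge stably to independent $\chi_1^2$ variables. The $p$th summand of $n^\beta T_0$ differs by the factor $n^\beta r_n/(8\sigma_{S_p}^3\eta_{S_p}^{1/2}I)\,(1+o_\P(1))$, and $n^\beta r_n/I\to V$. This gives both limits under the null hypothesis.

On the alternative, all summands are nonnegative and $g(\hat\sigma^2_{S_p},\hat\sigma^2_{S_p-})$ has a positive limit for some $p$. As $I\ge1/K$, both statistics diverge. The claims on level and power follow from stable convergence and $\P(\hat N_1=N_1)\to1$.
\end{proof}

\end{document}
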